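\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Branching algebras in all ranks]{Standard Monomial Bases for the Symplectic and Orthogonal Branching Algebras in All Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

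\begin{abstract}
The branching algebra of a pair of groups collects all of its multiplicity spaces in one graded ring. Kim and Yacobi showed that for $(Sp_{2n}(\C),Sp_{2n-2}(\C))$ this ring is an algebra with straightening law. We prove the same for every pair $(Sp_{2n},Sp_{2m})$, $(SO_N,SO_M)$ and $(Spin_N,Spin_M)$, with no stable range condition and over an arbitrary commutative ring. This gives a standard monomial basis of every multiplicity space, and a toric degeneration defined over $\Z$. We also show that two other features of the original case do not persist. The irreducible group action on the symplectic multiplicity spaces has no analogue when $1\le m\le n-2$, and the branching algebra of $(SO_N,SO_M)$ never degenerates to a Hibi algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a connected reductive subgroup of a connected complex reductive group $G$. The restriction to $H$ of an irreducible representation $V_G$ is described by the \textit{multiplicity spaces} $Hom_H(V_H,V_G)$, where $V_H$ runs over the irreducible representations of $H$. Each of them can be realized as a space of $H$-highest weight vectors in the coordinate ring of $G$, and together they form a graded ring, the \textit{branching algebra} of $(G,H)$.

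This paper treats the pairs $(G_N,G_M)$, $M<N$, where $G_k$ is $Sp_k$, $SO_k$ or $Spin_k$. If $\tau_M^D$ and $\tau_N^F$ denote the irreducible representations with highest weights $D$ and $F$, the branching algebra over $\C$ is
\[
\B\cong\bigoplus_{D,F}Hom_{G_M}(\tau_M^D,\tau_N^F).
\]

\medskip

The dimensions of these spaces are classical (e.g., \cite{GW09,Pr94}). For $(Sp_{2n},Sp_{2n-2})$, Kim and Yacobi \cite{KY12} proved that $\B$ is an algebra with straightening law (ASL), identified its standard monomials with the weight basis for an action of $SL_2^{\,n}$ found in \cite{Ya10}, and degenerated $\B$ to a Hibi algebra. For general ranks, Kim \cite{Ki12} obtained standard monomial bases and Hibi degenerations for the \textit{stable range} part of $\B$. There $F$ has at most $M/2$ nonzero entries in the symplectic case and fewer than $M/2$ in the orthogonal case. That paper also treats the general linear groups, which need no such restriction.

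Our main result, Theorem \ref{main}, is that the whole branching algebra is an ASL, for all three families, all $M<N$, and every commutative base ring. In particular $2$ need not be invertible. The underlying poset consists of the Gelfand--Tsetlin patterns with entries $0,\pm1$. Secondly, we show that the orthogonal standard monomials are unitriangular with respect to the Gelfand--Tsetlin basis, and we determine the symplectic pairs which have a symmetry like that of \cite{Ya10}. Finally, we degenerate $\B$ over $\Z$ to the semigroup ring of patterns. For $Sp$ this is a Hibi algebra. For $SO$ we prove that no degeneration to a Hibi algebra exists, so the stable range condition in \cite{Ki12} cannot simply be deleted.

Several earlier constructions are close to ours. The symplectic generators are the minors attached to the columns of King tableaux. For $M=0$ the resulting basis is due to Berele \cite{Be86} and, in all characteristics, Donkin \cite{Do91}; over $\C$ the symplectic case of Theorem \ref{main}(1) can also be deduced from their theorem and the branching rule. Polynomial models and degenerations of the symplectic and orthogonal flag algebras are studied in \cite{Ki08,Ki09}, and a different characteristic-free theory, based on admissible pairs, in \cite{DC79,LR08}. Bases of PBW type adapted to chains of subgroups, and related polytopes, appear in \cite{Go19,MY18,MM25}. Over $\C$, toric degenerations of flag and branching algebras can be obtained from canonical bases and from filtrations by highest weights \cite{Po86,Ca02,Ma11}. The latter idea underlies Section \ref{sec-exp}.

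\medskip

Section 2 defines the groups, the patterns and the algebra $\B$. In Section 3 we attach to each function on $G_N$ a Laurent polynomial, find integral generators whose leading exponents are the patterns with entries $0,\pm1$, and deduce the straightening law. Section 4 contains the comparison with the Gelfand--Tsetlin basis and the result on symmetries. Section 5 contains the toric degeneration and the obstruction to Hibi degenerations. We do not determine which $Spin$ branching algebras admit some other degeneration to a Hibi algebra.

\section{Branching algebras for $(G_N,G_M)$}

Here we set up notation covering the three families at once.

\subsection{Symplectic and Orthogonal Groups}

Let $e_1,\bar e_1,e_2,\bar e_2,\dots$ be a basis of a free abelian group. In each of two cases we choose a second basis $u_1,u_2,\dots$, and we let $V_k$ be the span of $u_1,\dots,u_k$.

In the \textit{symplectic case} we use the alternating form for which the $(e_i,\bar e_i)$ are mutually orthogonal hyperbolic pairs, and put
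\[
u_{2j-1}=e_j,\qquad u_{2j}=\bar e_j,\qquad \ell_k=\lceil k/2\rceil,\qquad k_0=1,\qquad G_{2j}=Sp(V_{2j}).
\]
The integers $0\le M<N$ are even.

In the \textit{orthogonal case} we use the quadratic form $q(\sum x_ie_i+y_i\bar e_i)=\sum x_iy_i$, and put
\[
u_{2j-1}=e_j+\bar e_j,\qquad u_{2j}=e_j,\qquad \ell_k=\lfloor k/2\rfloor,\qquad k_0=2,\qquad G_k=Spin(V_k).
\]
Here $2\le M<N$. The group $G_k$ lies in the even part of the Clifford algebra $Cl_k$ of $V_k$, where $v^2=q(v)$. A function on $SO_N$ is a function on $Spin_N$ invariant under the kernel of the covering. We therefore treat $SO$ with the same groups $G_k$, discarding the non-integral highest weights.

The $G_k$ are split reductive group schemes over $\Z$ (see \cite[Appendix C]{Co14}), each contained in the following ones. Let $T_k\subset G_k$ be the maximal torus for which $e_i$ and $\bar e_i$, $i\le \ell_k$, have weights $\epsilon_i$ and $-\epsilon_i$. In the symplectic case we also put $T_{2j-1}=T_{2j}$. A character $\lambda=\sum\lambda_i\epsilon_i$ of $T_k$ is written as a row $(\lambda_1,\dots,\lambda_{\ell_k})$, and its value at $t$ as $t^\lambda$. Restriction to a smaller torus $T_l$ keeps the first $\ell_l$ entries. A root is positive if its first nonzero entry is positive. Let $U_k$ and $U_k^-$ be the corresponding maximal unipotent subgroups of $G_k$. They are also nested.

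\subsection{Patterns}

A \textit{node} is a pair $(k,i)$ with $k_0\le k\le N$ and $1\le i\le \ell_k$. In the orthogonal case the nodes $(2j,j)$ are called \textit{signed}; in the symplectic case no node is signed. An \textit{array} $\gamma$ assigns a number $\gamma_{k,i}$ to each node, and $\gamma_k$ denotes its $k$-th row. We call $\gamma$ \textit{highest} if, for every $k<M$, the row $\gamma_k$ consists of the first $\ell_k$ entries of $\gamma_M$.

\begin{definition}
A \textit{pattern} is an array $P$ which is nonnegative at the unsigned nodes and satisfies
\[
P_{k,i}\ge |P_{k-1,i}|,\qquad P_{k-1,i}\ge |P_{k,i+1}|
\]
whenever both sides are defined. Its entries must all lie in $\Z$ or, for $Spin$ only, all in $\frac12+\Z$. Its \textit{shape} is $F/D$, where $F=P_N$ and $D=P_M$.
\end{definition}

Let $\widetilde\cP(F)$ be the set of all patterns with $P_N=F$. Let $\cP$ be the additive semigroup of highest patterns, and $\cP(D,F)$ the set of those of shape $F/D$. A highest pattern amounts to an interlacing sequence of rows $P_M,\dots,P_N$. Iterating the classical branching rules therefore gives the following.

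\begin{lemma}[{\cite[Section 8.1.1]{GW09}, \cite{Pr94}}]\label{rule}
The dimension of $\tau_N^F$ is $|\widetilde\cP(F)|$, and the multiplicity of $\tau_M^D$ in $\tau_N^F$ is $|\cP(D,F)|$.
\end{lemma}

\subsection{Branching Algebra $\B$}

Let $R$ be a nonzero commutative ring. Invariants are always taken in the sense of group schemes. The \textit{flag algebra} $\F_R$ consists of the right $U_N$-invariant elements of $R[G_N]$. It is the direct sum of the modules
\[
\F_R(F)=\{f: f(gut)=t^Ff(g)\text{ for }u\in U_N,\ t\in T_N\}.
\]
We use a standard consequence of Kempf's vanishing theorem \cite[II.8]{Ja03}: $\F_R(F)$ is zero unless $F$ is dominant, and for dominant $F$
\begin{equation}\label{kempf}
\F_R(F)=R\otimes\F_\Z(F),\qquad \F_\Z(F)\text{ is free of rank }\dim\tau_N^F.
\end{equation}

\begin{definition}
The \textit{branching algebra} $\B_R$ is the algebra of left $U_M^-$-invariant elements of $\F_R$. It is graded by the modules
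\[
\B_R(D,F)=\{f\in\F_R(F): f(sug)=s^Df(g)\text{ for }s\in T_M,\ u\in U_M^-\}.
\]
\end{definition}

This is the convention of \cite{KY12} with rows and columns interchanged. If $v_F\in\tau_N^F$ is a highest weight vector, then $\F_\C(F)$ consists of the functions $g\mapsto\xi(gv_F)$ with $\xi\in(\tau_N^F)^*$. Hence $\B_\C(D,F)$ is dual to $Hom_{G_M}(\tau_M^D,\tau_N^F)$ and has dimension $|\cP(D,F)|$. For the smallest value of $M$ we have $\B_R=\F_R$.

\section{A standard monomial theory for $\B$}

In this section we prove the main theorem. We first recall what has to be shown.

\begin{definition}[{\cite{Ei80}}]\label{asl}
Let an $R$-algebra be generated by elements $\delta_A$ indexed by a finite poset. A product $\delta_{A_1}\cdots\delta_{A_s}$ with $A_1\preceq\dots\preceq A_s$ is a \textit{standard monomial}. The algebra is an \textit{ASL} on the poset if
\begin{enumerate}
\item the standard monomials form an $R$-basis, and
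\item for incomparable $A$ and $B$, each standard monomial occurring in $\delta_A\delta_B$ has a first factor $\delta_C$ with $C\preceq A$ and $C\preceq B$.
\end{enumerate}
\end{definition}

\subsection{The Poset for $\B$}

\begin{definition}
A \textit{column} is a nonzero pattern with entries in $\{0,1,-1\}$. It is \textit{full} if none of its entries is zero. We write $A\preceq B$ if $B$ agrees with $A$ at every node where $A$ is nonzero. The \textbf{poset $\cL$ for $(G_N,G_M)$} is the set of highest columns with this order.
\end{definition}

Put $[A]=\frac12A$ if the group is $Spin$ and $A$ is full, and $[A]=A$ in all other cases. The \textit{degree} of a pattern $P$ is $P_{N,1}$. It bounds the absolute values of all the entries, so every column has degree one. In the symplectic case $\cL$ is a distributive lattice under entrywise minimum and maximum.

The next lemma is a signed form of the decomposition of an order preserving map into its level sets (cf.\ \cite{Hi87,Ho05}; a signed variant also occurs in \cite{OT21}).

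\begin{lemma}\label{chains}
Every pattern can be written uniquely as
\[
P=[A_1]+\dots+[A_s]\quad\text{with columns } A_1\preceq\dots\preceq A_s,\ s\ge0.
\]
It is highest if and only if all the $A_i$ are.
\end{lemma}

\begin{proof}
For an integral pattern $Q$ and an integer $h\ge1$, let $Q^h$ have the entry $\sgn Q_{k,i}$ where $|Q_{k,i}|\ge h$, and $0$ elsewhere. The nonzero $Q^h$ are columns, they form a chain, and their sum is $Q$. Conversely, no cancellation occurs in the sum $Q$ of a chain of columns, so the members of the chain are the $Q^h$. This proves the first statement for $Sp$ and $SO$.

For $Spin$, let $c$ be the least absolute value of an entry of $P$. Full columns are maximal, and the non-full members of a chain have a common zero. So in any decomposition there are exactly $2c$ full members, all equal to $\sgn P$. The difference $P-c\sgn P$ is an integral pattern with a zero entry. Its columns are not full, and they agree with $\sgn P$ where they are nonzero. This gives existence and uniqueness.

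Each $A_i$ is obtained by applying a single function to all the entries of $P$, so it is highest if $P$ is. The converse is clear.
\end{proof}

For every node put $\sigma^+_{k,i}(\gamma)=\gamma_{k,1}+\dots+\gamma_{k,i}$. For a signed node put also $\sigma^-_{k,i}(\gamma)=\gamma_{k,1}+\dots+\gamma_{k,i-1}-\gamma_{k,i}$. We write $\gamma\le\gamma'$ if $\sigma(\gamma)\le\sigma(\gamma')$ for all these functionals $\sigma$, and we use the same notation for single rows. This is a partial order compatible with addition. The functionals are nonnegative on positive roots, so every weight $\nu$ of $\tau_k^\lambda$ satisfies $\nu\le\lambda$.

\begin{lemma}\label{first}
Let $A,B$ be columns, and let $P\le[A]+[B]$ be a pattern of the same degree as $[A]+[B]$. Then the smallest column $C$ of $P$ satisfies $C\preceq A$ and $C\preceq B$.
\end{lemma}

\begin{proof}
Put $Q=[A]+[B]$ and let $d$ be its degree. Suppose that $C_{k,i}=\varepsilon\ne0$. Then row $k$ of each column of $P$ begins with $1,\dots,1,\varepsilon$, so
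\[
id=\sigma^\varepsilon_{k,i}(P)\le\sigma^\varepsilon_{k,i}(Q).
\]
The entries of $Q$ have absolute value at most $d$, and hence $Q_{k,i}=\varepsilon d$. This forces $A_{k,i}=B_{k,i}=\varepsilon$.
\end{proof}

\subsection{Leading Exponents}\label{sec-exp}

We define elements $g_k$ for $k_0<k\le N$. In the symplectic case let
\begin{align*}
g_{2j}&:\ e_i\mapsto e_i+\bar e_1+\dots+\bar e_j\quad(i\le j),\\
g_{2j-1}&:\ e_i\mapsto e_i+e_j\quad (i<j),\qquad \bar e_j\mapsto\bar e_j-\bar e_1-\dots-\bar e_{j-1},
\end{align*}
with the other basis vectors fixed. Both elements lie in $U_{2j}^-(\Z)$. Note that $g_k$ preserves $V_k$ and acts trivially on $V_N/V_k$.

In the orthogonal case let $z_k=\bar e_1+\dots+\bar e_{\ell_{k-1}}$, an isotropic vector orthogonal to $u_k$, and let $g_k=1+u_kz_k=\exp(u_kz_k)\in U_k^-(\Z)$. The Clifford relations give
\begin{equation}\label{gk}
g_ke_ig_k^{-1}=e_i+u_k-q(u_k)z_k\qquad(i\le\ell_{k-1}).
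\end{equation}

For $t_k\in T_k$ put
\[
\Psi_{k_0}=t_{k_0},\qquad \Psi_k=\Psi_{k-1}\,g_k\,t_k,\qquad\Psi=\Psi_N.
\]
Thus $\Psi$ is a morphism $\prod_kT_k\to G_N$ over $\Z$. For $f\in R[G_N]$, the function $f(\Psi)$ is an $R$-linear combination of the characters $t^\gamma=\prod_kt_k^{\gamma_k}$. The arrays $\gamma$ which occur are the \textit{exponents} of $f$. We say that $f$ has \textit{leading exponent} $\gamma$ if
\[
f(\Psi)=t^\gamma+\sum_{\gamma'<\gamma}c_{\gamma'}t^{\gamma'}.
\]
The coefficient of $t^\gamma$ is required to be $1$, and $<$ is only a partial order, so most functions have no leading exponent. Leading exponents add under multiplication.

\begin{lemma}\label{highest}
Every exponent $\gamma$ of an element $f\in\B_R(D,F)$ is highest, with $\gamma_M=D$ and $\gamma_N=F$.
\end{lemma}

\begin{proof}
The equality $\gamma_N=F$ is clear, and there is nothing more to prove if $M=0$. Otherwise write $\Psi=\Psi_Mg$, where $g$ depends only on $t_{M+1},\dots,t_N$. Since $\Psi_M\in(t_{k_0}\cdots t_M)U_M^-$, we have $f(\Psi)=(t_{k_0}\cdots t_M)^Df(g)$.
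\end{proof}

A pattern $P$ will correspond to an exponent $\widehat P$. In the orthogonal case $\widehat P=P$. In the symplectic case $\widehat P$ is obtained by subtracting $\sigma^+_{2j,j}(P)-\sigma^+_{2j-1,j}(P)$ from the entry $P_{2j-1,j}$, for each $j$. This changes only the functionals $\sigma^+_{2j-1,j}$, and
\[
2\sigma^+_{2j-1,j}(P)=\sigma^+_{2j-1,j}(\widehat P)+\sigma^+_{2j,j}(\widehat P).
\]
In particular, if rows $2j-1$ and $2j$ of $\widehat P$ are equal, then nothing was subtracted from row $2j-1$. So in both cases $P\mapsto\widehat P$ is additive and injective, and
\begin{equation}\label{hat}
\widehat P\le\widehat Q\ \Longrightarrow\ P\le Q,\qquad\quad \widehat P\text{ is highest}\ \Longrightarrow\ P\text{ is highest}.
\end{equation}

\subsection{Generators for $\B$}\label{sec-gen}

\begin{proposition}\label{gens}
Let $A$ be a column, and let $F/D$ be the shape of $[A]$. There is an element $\delta_A\in\F_\Z(F)$ which has leading exponent $\widehat{[A]}$, and which lies in $\B_\Z(D,F)$ if $A\in\cL$.
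\end{proposition}

Since the groups are flat over $\Z$, invariance of an integral function can be checked over $\C$. The same is true of statements about its exponents.

\begin{proof}[Proof in the symplectic case]
Let $a_k$ be the number of $1$'s in row $k$ of $A$, and let $a_0=0$. Interlacing gives $a_k-a_{k-1}\in\{0,1\}$. Put $I=\{k:a_k>a_{k-1}\}$ and $w_r=e_1\wedge\dots\wedge e_r$. For a set of indices $J$, let $u_J$ be the wedge product of the $u_k$, $k\in J$, in increasing order, and let $\{\phi_J\}$ be the basis dual to $\{u_J\}$. We define $\delta_A$ to be the minor
\[
\delta_A(g)=\phi_I(gw_{a_N}).
\]
It lies in $\F_\Z(F)$. If $A$ is highest, the $u_k$ with $k\in I$, $k\le M$ are $e_1,\dots,e_{a_M}$, and so $\delta_A\in\B_\Z(D,F)$.

We first bound the exponents. Fix $k$ and write $\Psi=ht_kg$, where $\Psi_k=ht_k$. The element $h$ preserves $V_k$ and acts trivially on $V_N/V_k$. Therefore $\phi_I\circ h$ is a combination of forms $\phi_J$ with $|J|=|I|$ and $J\supseteq I':=I\cap\{k+1,\dots,N\}$. Row $k$ of an exponent of $\delta_A$ is the $T_k$-weight of one of these $u_J$. The weight of $u_{I'}$ is $-\epsilon_j$ if $k=2j-1$ and $2j\in I$, and zero otherwise; that is, it equals $\widehat A_k-A_k$. The vector $u_{J\setminus I'}$ is a product of $a_k$ distinct basis vectors, so the $i$-th partial sum of its weight is at most $\min(i,a_k)$. Hence every exponent is $\le\widehat A$.

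It remains to compute one coefficient. Let $Y_k=\phi_{I\cap\{1,\dots,k\}}(\Psi_kw_{a_k})$, and let $\kappa_k$ be the coefficient of
$t_k^{A_k}\prod_{l<k}t_l^{\widehat A_l}$
in $Y_k$. Then $\kappa_1=1$, and we must show that $\kappa_N=1$. Let $k\ge2$ and $r=a_k$, so that $\Psi_kw_r=t_k^{A_k}\Psi_{k-1}g_kw_r$.

If $k\notin I$, then $\widehat A_{k-1}=A_{k-1}$, and the component of $g_kw_r$ of this $T_{k-1}$-weight is $w_r$. Hence $\kappa_k=\kappa_{k-1}$.

If $k\in I$, write $g_kw_r=\alpha+\beta\wedge u_k$ with $\alpha,\beta\in\bigwedge V_{k-1}$. By the formulas for $g_k$, the component of $\beta$ of weight $A_{k-1}$ is $w_{r-1}$. The element $\Psi_{k-1}$ preserves $V_{k-1}$, and it multiplies $u_k$ modulo $V_{k-1}$ by the character $\widehat A_{k-1}-A_{k-1}$ of $t_{k-1}$. So again $\kappa_k=\kappa_{k-1}$.
\end{proof}

In the orthogonal case we use the Clifford algebra in place of minors. Call a dominant weight $\lambda$ of $G_k$ \textit{small} if all $|\lambda_i|\le1$. If $\lambda$ has $r$ nonzero entries, put
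\[
w_\lambda=e_1\cdots e_{r-1}\bar e_r\ \text{ if }\lambda\text{ has a negative entry},\qquad w_\lambda=e_1\cdots e_r\ \text{ otherwise}.
\]
Let $G_k$ act on $Cl_k$ by conjugation if $\lambda$ is integral, and by left multiplication if not. In both cases $w_\lambda$ is a highest weight vector of weight $\lambda$.

\begin{lemma}\label{step}
Let $k\ge3$, and let $\lambda$ and $\mu$ be rows $k$ and $k-1$ of a pattern, with $\lambda$ small. There is a $\Z$-linear map $\theta:Cl_k\to Cl_{k-1}$ such that, for $h\in G_{k-1}$ and $t\in T_{k-1}$,
\[
\theta(htg_k\cdot w_\lambda)=t^\mu\,h\cdot w_\mu+\sum_{\nu<\mu}t^\nu c_\nu(h),
\]
where the $c_\nu(h)$ do not depend on $t$.
\end{lemma}

\begin{proof}
It suffices to achieve this up to sign. We have $Cl_k=Cl_{k-1}\oplus Cl_{k-1}u_k$. Define $\rho(a+bu_k)=a$ and $\partial(a+bu_k)=b$. Both maps are integral and commute with left multiplication by $Cl_{k-1}$.

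To check the formula we work over $\C$, and identify $Cl_k$ with $\bigwedge V_k$ by antisymmetrization. The map $\partial$ is unchanged if $u_k$ is replaced by its component orthogonal to $V_{k-1}$. So $\partial$ commutes with conjugation by $G_{k-1}$, and $\partial(\alpha+\beta\wedge u_k)=\beta$ for $\alpha,\beta\in\bigwedge V_{k-1}$. If $k$ is odd, then $u_k\perp V_{k-1}$. In that case $\rho$ also commutes with conjugation, and $\rho(\alpha+\beta\wedge u_k)=\alpha$.

The summands $u_k\bar e_i$ of $u_kz_k$ have $T_{k-1}$-weights $-\epsilon_i$. Hence:
\begin{itemize}
\item[$(*)$] if $w_\lambda$ has $T_{k-1}$-weight $\mu$, the component of $g_k\cdot w_\lambda$ of weight $\mu$ is $w_\lambda$.
\end{itemize}
In Cases 1--3, $\lambda$ is integral with $r$ nonzero entries. If $r\le\ell_{k-1}$, then \eqref{gk} gives
\begin{equation}\label{gkw}
g_k\cdot w_\lambda=w_\lambda+\sum_{i=1}^re_1\wedge\dots\wedge e_{i-1}\wedge\bigl(u_k-q(u_k)z_k\bigr)\wedge e_{i+1}\wedge\dots\wedge e_r.
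\end{equation}

\textit{Case 1: $\mu$ has $r-1$ nonzero entries.} Take $\theta=\partial$. It maps $\bigwedge^rV_k$ equivariantly to $\bigwedge^{r-1}V_{k-1}\cong\tau_{k-1}^\mu$, whose weights are $\le\mu$. If $r\le\ell_{k-1}$, the component of $\partial(g_k\cdot w_\lambda)$ of weight $\mu$ is $w_\mu$ by \eqref{gkw}. Otherwise $k=2r$, and by $(*)$ this component is $\partial w_\lambda$. Since $e_r=u_k$ and $\bar e_r=u_{k-1}-u_k$, we have $\partial w_\lambda=\pm w_\mu$.

\textit{Case 2: $\mu$ has $r$ nonzero entries and $2r<k-1$.} Take $\theta=\rho$. All $T_{k-1}$-weights of $\bigwedge^rV_k$ are $\le\mu$. By $(*)$ the coefficient of $t^\mu$ is $\rho(h\cdot w_\lambda)$. This equals $h\cdot w_\mu$, because $w_\lambda=w_\mu\in Cl_{k-1}$.

\textit{Case 3: $k=2r+1$ and $\mu=(1,\dots,1,\pm1)$.} The algebra $Cl_{2r}$ is the ring of $\Z$-linear endomorphisms of the exterior algebra on $e_1,\dots,e_r$, with $e_i$ acting by multiplication and $\bar e_i$ by contraction. The projections onto the even and odd parts are thus integral idempotents commuting with $G_{2r}$. The operators $e_1\cdots e_r$ and $e_1\cdots e_{r-1}\bar e_r$ have their images in degrees $r$ and $r-1$. So left multiplication by one of the idempotents, say $\pi$, fixes $w_\mu$ and kills the other operator. These two operators generate the two irreducible summands of $\bigwedge^rV_{2r}$. Therefore $\theta(c)=\pi\rho(c)$ maps $\bigwedge^rV_k$ equivariantly onto $\tau_{k-1}^\mu$. By \eqref{gkw} the component of $g_k\cdot w_\lambda$ of weight $\mu$ is $\pm w_\mu$.

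In the remaining cases the entries of $\lambda$ and $\mu$ are $\pm\frac12$.

\textit{Case 4: $k$ is even.} Here $\mu=(\frac12,\dots,\frac12)$, and all $T_{k-1}$-weights of $Cl_k$ are $\le\mu$. Take $\theta=\partial$, and use $(*)$ and $\partial w_\lambda=\pm w_\mu$.

\textit{Case 5: $k=2j+1$.} Here $g_kw_\lambda=w_\lambda\pm z_kw_\lambda u_k$. If $\mu=\lambda$, take $\theta=\rho$. Otherwise $\mu=\lambda-\epsilon_j$, and we take $\theta(c)=\partial(c)\bar e_j$. This map is equivariant, and $\theta(g_kw_\lambda)=\pm\sum_{i\le j}\bar e_iw_\lambda\bar e_j$. The term $i=j$ is $\pm w_\mu$, and the other terms have weights $\lambda-\epsilon_i<\mu$.
\end{proof}

Composing these maps controls the exponents only lexicographically. To control all rows at once we use the Gelfand--Tsetlin basis $\{v_P:P\in\widetilde\cP(F)\}$ of $\tau_N^F$. Recall that $v_P$ lies, for every $k$, in the $G_k$-isotypic component of type $P_k$. Let $\{v_P^*\}$ be the dual basis, and put
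\[
\eta_P(g)=v_P^*(gv_F)\in\F_\C(F).
\]
The form $v_P^*$ vanishes on the other $G_k$-isotypic components. Writing $\Psi=ht_kg$ with $h\in G_k$, we see that row $k$ of an exponent of $\eta_P$ is a weight of $\tau_k^{P_k}$. Hence
\begin{equation}\label{gt}
\text{every exponent of $\eta_P$ is }\le P.
\end{equation}

\begin{proof}[Proof of Proposition \ref{gens} in the orthogonal case]
The weight $F$ is small. Consider the map
\[
\kappa:\F_\Z(F)\to\Z^{\widetilde\cP(F)}
\]
which records the coefficients of $t^P$, $P\in\widetilde\cP(F)$, in $f(\Psi)$. We claim that $\kappa$ is bijective.

Given $P\in\widetilde\cP(F)$, let $\theta_k$ be the map of Lemma \ref{step} for the rows $P_k$ and $P_{k-1}$. Let $\xi:Cl_2\to\Z$ be a linear form with value $1$ on $w_{P_2}\in\{1,e_1,\bar e_1\}$. The function
\[
y_P(g)=\xi\theta_3\cdots\theta_N(g\cdot w_F)
\]
lies in $\F_\Z(F)$. By Lemma \ref{step} and induction, $t^P$ has coefficient $1$ in $y_P(\Psi)$, and every other exponent $\gamma$ satisfies $\gamma_k<P_k$ for the largest $k$ with $\gamma_k\ne P_k$. This lexicographic relation is a strict partial order, so the vectors $\kappa(y_P)$ form a unitriangular matrix. Thus $\kappa$ is surjective. By \eqref{kempf} and Lemma \ref{rule} its source and target are free of equal rank, and the claim follows.

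Now let $P=[A]$, and define $\delta_A$ to be the preimage under $\kappa$ of the unit vector at $P$. Over $\C$, by \eqref{gt}, $\kappa$ maps the span of $\{\eta_Q:Q\le P\}$ into the span of the unit vectors at the patterns $Q\le P$. These spaces have equal dimension, so $\delta_A$ lies in the first of them. Hence all its exponents are $\le P$, and $P$ is its leading exponent.

In the same way, by Lemma \ref{highest}, $\kappa$ maps $\B_\C(D,F)$ into the span of the unit vectors at the elements of $\cP(D,F)$. The dimensions agree by Lemma \ref{rule}. So $\delta_A\in\B_\Z(D,F)$ if $A$ is highest.
\end{proof}

\subsection{Standard Monomials for $\B$}

For a pattern $P=[A_1]+\dots+[A_s]$, decomposed as in Lemma \ref{chains}, put
\[
\Delta_P=\delta_{A_1}\cdots\delta_{A_s}.
\]
It has leading exponent $\widehat P$. The standard monomials on $\cL$ are the $\Delta_P$ with $P\in\cP$.

\begin{lemma}\label{tri}
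Let $f=\sum c_P\Delta_P\in\F_R$. If $\widehat P$ is maximal among the $\widehat Q$ with $c_Q\neq0$, then $t^{\widehat P}$ has coefficient $c_P$ in $f(\Psi)$. Consequently, whenever $c_Q\ne0$ we have $\widehat Q\le\gamma$ for some exponent $\gamma$ of $f$.
\end{lemma}

\begin{proof}
If $\widehat P$ is an exponent of $\Delta_Q$ and $Q\ne P$, then $\widehat P<\widehat Q$.
\end{proof}

\begin{theorem}\label{main}
Consider any of the pairs $(Sp_N,Sp_M)$, $(SO_N,SO_M)$, $(Spin_N,Spin_M)$, and any nonzero commutative ring $R$.
\begin{enumerate}
\item The standard monomials $\Delta_P$, $P\in\cP(D,F)$, form an $R$-basis of $\B_R(D,F)$. In particular $\B_R=R\otimes\B_\Z$.
\item For $P,Q\in\cP$ there are integers $n_{P'}$, independent of $R$, such that
\[
\Delta_P\Delta_Q=\Delta_{P+Q}+\sum_{P'<P+Q}n_{P'}\Delta_{P'},
\]
where $P'\in\cP$ has the same shape as $P+Q$.
\item The branching algebra $\B_R$ is an ASL on $\{\delta_A:A\in\cL\}$ over $R$.
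\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{tri}, the $\Delta_P$ with $P\in\widetilde\cP(F)$ are linearly independent over every field. Their number is the rank of $\F_\Z(F)$. So their determinant with respect to a $\Z$-basis is divisible by no prime, and by \eqref{kempf} they form a basis of $\F_R(F)$.

By Proposition \ref{gens}, $\Delta_P\in\B_R(D,F)$ for $P\in\cP(D,F)$. Let $f\in\B_R$. Expand $f$ in the basis just found, and subtract the terms indexed by highest patterns. The remainder $f'$ lies in $\B_R$ and involves no highest pattern. If $f'\ne0$, Lemma \ref{tri} gives a pattern $P$ which occurs in $f'$ and for which $\widehat P$ is an exponent of $f'$. Then $P$ is highest by Lemma \ref{highest} and \eqref{hat}, a contradiction. So $f'=0$, and (1) follows.

All exponents of $\Delta_P\Delta_Q-\Delta_{P+Q}$ are strictly less than $\widehat P+\widehat Q$. Expanding this element by (1) over $\Z$, and applying Lemma \ref{tri} and \eqref{hat}, we obtain (2).

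The first condition of Definition \ref{asl} is (1). For the second, apply (2) to $[A]$ and $[B]$. Each pattern occurring in $\delta_A\delta_B$ is $\le[A]+[B]$ and has the same degree, so Lemma \ref{first} applies to it.
\end{proof}

\begin{corollary}
The straightening relations, one for each incomparable pair in $\cL$, generate all relations among the $\delta_A$. For $Sp$ and $SO$ the $\delta_A$ form a minimal generating set and these relations are quadratic. If moreover $R$ is a field, they form a Gr\"obner basis and $\B_R$ is Koszul.
\end{corollary}

\begin{proof}
The first statement holds in every positively graded ASL \cite[Section 7.1]{BH98}. For $Sp$ and $SO$, grade $\B_R$ by the degree of patterns; the $\delta_A$ are a basis in degree one. Take the degree reverse lexicographic order given by a linear extension of $\preceq$. The initial terms of the straightening relations are the incomparable products, and the monomials divisible by none of them are linearly independent. So the relations are a quadratic Gr\"obner basis.
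\end{proof}

\begin{example}
For $(Sp_{2n},Sp_{2n-2})$ the $\delta_A$ are the four families of minors of \cite{KY12}, and $\cL$ is the lattice of that paper with its order reversed. In general the direction matters. For $N=4$ and $M=0$, labeling the generators by their sets $I$, the Pl\"ucker relation and isotropy give
\[
\delta_{14}\delta_{23}=\delta_{24}\delta_{13}+\delta_{34}^2.
\]
Here $34\prec24\prec14,23\prec13$, so the last term would violate Definition \ref{asl} for the opposite order.
\end{example}

\begin{example}
For $(Spin_5,Spin_3)$ the poset is $A_1\prec A_2\prec A_3,A_4\prec A_5\prec S_+,S_-$. The table lists rows $5,4,3$ of each column. It also gives $\delta_A(\Psi)$ at $t_2=t_3=t_5=1$, in terms of $a=t_4^{\epsilon_1}$ and $b=t_4^{\epsilon_2}$.
\[
\begin{array}{c|cccccc}
 &A_1&A_2&A_3&A_4&A_5&S_\pm\\ \hline
\text{row }5&(1,0)&(1,0)&(1,0)&(1,1)&(1,1)&(1,1)\\
\text{row }4&(0,0)&(1,0)&(1,0)&(1,0)&(1,0)&(1,\pm1)\\
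\text{row }3&0&0&1&0&1&1\\ \hline
\delta_A(\Psi)&1&a+b^{-1}&a&a-b&a&a^{1/2}b^{\pm1/2}
\end{array}
\]
The two straightening relations can be read off:
\[
\delta_{A_3}\delta_{A_4}=\delta_{A_2}\delta_{A_5}-\delta_{A_1}\delta_{S_+}^2-\delta_{A_1}\delta_{S_-}^2,\qquad \delta_{S_+}\delta_{S_-}=\delta_{A_5}.
\]
The second one shows that for $Spin$ the generating set need not be minimal.
\end{example}

\section{The standard monomial basis and canonical decompositions}

In this section $R=\C$. For $(Sp_{2n},Sp_{2n-2})$ the standard monomials span the lines of a canonical decomposition of $\B$ \cite[Section 4]{KY12}. We examine how much of this remains true for other pairs.

\subsection{The Gelfand--Tsetlin basis}

In the orthogonal case the chain of subgroups itself provides a canonical decomposition, into the lines $\C\eta_P$ of Section \ref{sec-gen}.

\begin{theorem}\label{gtthm}
In the orthogonal case each $\eta_P$ can be scaled to have leading exponent $P$. Then, for $P\in\cP(D,F)$,
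\[
\Delta_P=\eta_P+\sum_{Q\in\cP(D,F),\ Q<P}c_Q\,\eta_Q.
\]
Moreover, Theorem \ref{main} remains true over $\C$, with complex coefficients in (2), if each $\delta_A$ is replaced by $\eta_{[A]}$.
\end{theorem}

\begin{proof}
By \eqref{gt} and Lemma \ref{tri}, $\eta_P$ is a combination of the $\Delta_Q$ with $Q\le P$. Both families are bases of $\F_\C(F)$, so the coefficient of $\Delta_P$ is nonzero, and we scale it to be $1$. Then $\eta_P$ has leading exponent $P$, and the inverse matrix is unitriangular as well.

A nonzero $U_M^-$-invariant linear form on $\tau_M^D$ is a $U_k^-$-invariant weight vector for each $k<M$. It is therefore the dual Gelfand--Tsetlin vector whose rows are the truncations of $D$. Hence the $\eta_Q$ with $Q\in\cP(D,F)$ lie in $\B_\C(D,F)$ and form a basis of it. This gives the displayed formula. It also shows that the $\eta_{[A]}$ have, over $\C$, the properties in Proposition \ref{gens}. The proof of Theorem \ref{main} used no other property of the generators.
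\end{proof}

Thus the Gelfand--Tsetlin vectors of the exterior powers and the spin modules which are indexed by $\cL$ generate $\B_\C$, and they satisfy a straightening law.

\subsection{Irreducible actions on the multiplicity spaces}

By a \textit{hidden symmetry} of $\B_\C$ we mean a rational representation on $\B_\C$ of a connected linear algebraic group $L$ such that
\begin{enumerate}
\item each nonzero $\B_\C(D,F)$ is an irreducible $L$-submodule, and
\item $L$ acts by algebra automorphisms on each subalgebra $\bigoplus_{k\ge0}\B_\C(kD,kF)$.
\end{enumerate}
The action of $SL_2^{\,n}$ for $(Sp_{2n},Sp_{2n-2})$ constructed in \cite{Ya10} has these properties, since all multiples of $(D,F)$ have a common order type in the sense of that paper.

\begin{theorem}\label{nosym}
The branching algebra of $(Sp_{2n},Sp_{2m})$ has a hidden symmetry if and only if $m=0$ or $m=n-1$.
\end{theorem}

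\begin{proof}
For $m=0$ take $L=Sp_{2n}$, and for $m=n-1$ take the action just mentioned. Let $1\le m\le n-2$ and $d=2(n-m)-1$, an odd integer $\ge3$. Take $F=(3,2,0,\dots)$ and $D=(1,0,\dots)$. The rows above row $2m$ have at least two nodes. So $\cP(kD,kF)$ corresponds to the set of all semistandard tableaux of skew shape $(3k,2k)/(k)$ on $d+1$ letters. By the Jacobi--Trudi formula, $\dim\B_\C(kD,kF)=H(k)$, where
\begin{equation}\label{jt}
(d!)^2H(x)=\prod_{i=1}^d(2x+i)^2-\prod_{i=1}^d(3x+1+i)(x-1+i).
\end{equation}

Suppose that $L$ is a hidden symmetry. Its unipotent radical acts trivially by (1), so we may assume that $L$ is reductive. Let $\nu$ be the highest weight of $\B_\C(D,F)$. Since $\B_\C$ is a domain, the powers of a highest weight vector are nonzero. So $\B_\C(kD,kF)$ is irreducible of highest weight $k\nu$, and Weyl's dimension formula gives
\begin{equation}\label{weyl}
H(x)=\prod_\beta\Bigl(1+\frac{\langle\nu,\beta\rangle}{\hgt\beta}\,x\Bigr).
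\end{equation}
Here $\beta$ runs over the positive coroots with $\langle\nu,\beta\rangle>0$. There are $\deg H=2d$ of them.

For $-\frac12\le x<0$ the second product in \eqref{jt} is negative, so $H(x)>0$. By \eqref{weyl}, $\langle\nu,\beta\rangle\le1$ for every simple coroot $\beta$, and hence $\langle\nu,\beta\rangle\le\hgt\beta$ for every positive one. Each $\beta$ in \eqref{weyl} is the top of a saturated chain of positive coroots starting at a simple coroot on which $\nu$ is positive. All $\hgt\beta$ members of this chain occur in \eqref{weyl}, so $\hgt\beta\le2d$.

Comparing leading coefficients, we get
\[
4^d-3^d=(d!)^2\prod_\beta\frac{\langle\nu,\beta\rangle}{\hgt\beta},
\]
so every prime factor of $4^d-3^d$ is at most $2d$. By Zsigmondy's theorem \cite{Zs92}, however, some prime $p$ divides $4^d-3^d$ and none of the $4^i-3^i$ with $0<i<d$. Then $d$ divides $p-1$. As $p$ and $d$ are odd, $p\ge2d+1$, a contradiction.
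\end{proof}

\section{Toric Degeneration and Hibi Algebras for $(G_N,G_M)$}

We now degenerate $\B$ to the semigroup ring of $\cP$, and ask when the limit can be a Hibi algebra.

\subsection{Flat Deformation}

\begin{theorem}\label{flat}
There is a finitely generated graded $R[z]$-algebra $\cS$, free over $R[z]$, such that
\[
\cS[z^{-1}]\cong\B_R[z,z^{-1}]\qquad\text{and}\qquad\cS/(z)\cong R[\cP].
\]
Both isomorphisms respect the grading by $(D,F)$.
\end{theorem}

\begin{proof}
As in \cite[Section 5]{KY12} we use a Rees algebra. Let $wt(P)=2\sum_\sigma\sigma(P)$, the sum being over all the functionals $\sigma^\pm_{k,i}$. This function is additive, its values on nonzero patterns are positive integers, and $P<Q$ implies $wt(P)<wt(Q)$. Let $\cS\subset\B_R[z]$ be the $R[z]$-span of the elements $X_P=\Delta_Pz^{wt(P)}$, $P\in\cP$, graded by the power of $z$. By Theorem \ref{main}(1) the $X_P$ are an $R[z]$-basis of $\cS$, and the first isomorphism holds. By Theorem \ref{main}(2), $X_PX_Q\in X_{P+Q}+z\cS$. So $\cS$ is an algebra with $\cS/(z)\cong R[\cP]$. It is generated by $z$ and the $X_{[A]}$, $A\in\cL$.
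\end{proof}

\begin{corollary}\label{normal}
If $R$ is a field, then $\B_R$ is a normal Cohen--Macaulay domain.
\end{corollary}

\begin{proof}
The semigroup $\cP$ consists of the points of a lattice which lie in a rational polyhedral cone. So $R[\cP]$ is a normal Cohen--Macaulay domain \cite[Sections 6.1 and 6.3]{BH98}. These properties lift from $\cS/(z)$ to the graded ring $\cS$, and pass to $\cS[z^{-1}]$ and then to $\B_R$.
\end{proof}

\subsection{Affine Semigroups and Hibi Algebras}

Recall that the \textit{Hibi algebra} of a finite distributive lattice has generators $x_A$ and relations $x_Ax_B=x_{A\wedge B}x_{A\vee B}$ \cite{Hi87}. For columns $A$ and $B$, let $A\wedge B$ have their common value at the nodes where they agree, and $0$ elsewhere. For $Sp$ and $SO$, Lemma \ref{chains} shows that $R[\cP]$ is an ASL on $\cL$, with relations
\[
x_Ax_B=x_{A\wedge B}\,x_{\sgn(A+B)}.
\]
In the symplectic case $\sgn(A+B)=A\vee B$, which gives the following.

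\begin{corollary}
For all $m<n$, the branching algebra of $(Sp_{2n},Sp_{2m})$ degenerates flatly over $\Z$ to the Hibi algebra of $\cL$.
\end{corollary}

For $SO$ the poset $\cL$ has several maximal elements, so it is not a lattice. We show that no other choice of generators or filtration produces a Hibi algebra. By a \textit{degeneration} of $\B_\C$ we mean a ring $\cS/(z)$, where $\cS=\bigoplus_{i\ge0}\cS_i$ is a finitely generated graded algebra with $\cS_0=\C$, the element $z\in\cS_1$ is not a zero divisor, and $\cS/(z-1)\cong\B_\C$. This includes the Gr\"obner and SAGBI degenerations with respect to any finite set of homogeneous generators.

\begin{theorem}\label{nohibi}
Let $2\le M<N$. If a degeneration of the complex branching algebra of $(SO_N,SO_M)$ is a normal domain, then its divisor class group has an element of order two. In particular, no degeneration is a Hibi algebra.
\end{theorem}

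\begin{proof}
Hibi algebras are normal domains with free class groups \cite{Hi87,HHN92}, so it suffices to prove the first statement.

Let $\B\subset\B'$ be the complex branching algebras for $SO$ and $Spin$. The ring $\C[Spin_N]$ is factorial and its units are constant. Hence $\B'$, its ring of invariants under a connected unipotent group, is factorial. There is an even $k$ with $M\le k\le N$, so $\cL$ has at least two full columns. They give non-proportional elements $s,s'\in\B'$ of degree $\frac12$. This is the least positive degree, so $s$ and $s'$ are non-associate primes.

The elements $s^2$, $s'^2$ and $ss'$ lie in $\B$. Since $\B'$ is finite over $\B$, no prime of height one in $\B$ contains both $s^2$ and $s'^2$. Their product is the square $(ss')^2$, so the divisor of $s^2$ on the normal variety $\Spec\B$ is even. On the other hand $s\notin\B$, so by normality $s^2$ is not a square in the fraction field of $\B$.

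Now let $\cS/(z)$ be a degeneration which is a normal domain. Put $X=\Spec\cS$, $X_0=\Spec\cS/(z)$ and $e=\dim X$. Since $\cS[z^{-1}]\cong\B[z,z^{-1}]$ is normal and $z$ is prime, $X$ is a normal variety. Choose $a$ so that the homogeneous element $f=s^2z^a$ lies in $\cS\setminus z\cS$. The divisor of $f$ on $X$ is even, and $f$ is not a square.

Let $\varphi:X'\to X$ be the normalization of $X$ in the field obtained by adjoining $\sqrt f$. The coordinate ring of $X'$ is a normal positively graded domain. On the smooth locus of $X$, the function $f$ is locally a unit times a square, so $\varphi$ is \'etale of degree two there. As $X_0$ is a Cartier divisor, $X$ is smooth along the smooth locus $X_0^{sm}$ of $X_0$. Thus $Y=\varphi^{-1}(X_0^{sm})$ is an \'etale double cover of $X_0^{sm}$.

We claim that $Y$ is connected. Since $X_0$ is normal, $Y$ is obtained from the hypersurface $\{z=0\}\subset X'$ by removing a closed cone of dimension at most $e-3$. The connected components of $Y$ are stable under $\C^*$, so their closures all contain the vertex. The completed local ring of $X'$ at the vertex is a domain, because $X'$ is normal. The claim now follows from Grothendieck's connectedness theorem \cite[Expos\'e XIII, 2.1]{Gr68}: in the spectrum of a complete Noetherian local domain of dimension $e$, a hypersurface cannot be disconnected by removing a closed subset of dimension at most $e-3$.

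Therefore $H^1_{\text{\'et}}(X_0^{sm},\mu_2)\ne0$. The invertible functions on $X_0^{sm}$ are the nonzero constants. By the Kummer sequence the Picard group of $X_0^{sm}$, which is the class group of $X_0$, has an element of order two.
\end{proof}

\begin{remark}
This obstruction comes from the spin representations, whose highest weights have no zero entry. It is therefore absent from the stable range algebras of \cite{Ki12}. It says nothing about the $Spin$ branching algebras, which are factorial.
\end{remark}

\end{document}
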